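\documentclass[a4paper,11pt]{article}
\usepackage[top=28mm,bottom=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Osh}{\mathcal O}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Self-dual resolutions and the Torsion Bundle Conjecture}
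\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Torsion Bundle Conjecture of Chiodo, Eisenbud, Farkas and Schreyer predicts the Betti numbers of the powers of a torsion line bundle on a general paracanonical curve of even genus. We prove it for all even levels, for all genera divisible by four, and more generally outside a single family of self-dual modules whose resolution has an alternating middle map. For that family we determine all Betti numbers but one pair, and we give the parity of this pair and an upper bound. As an application we obtain syzygy divisors on the moduli spaces of level curves in every even genus.
\end{abstract}

\section{Introduction}

The syzygies of a general curve are expected to be as few as its Hilbert function allows. Chiodo, Eisenbud, Farkas and Schreyer (\cite{CEFS}) made two predictions of this kind for a curve $C$ embedded by $K_C\otimes\eta$, where $\eta$ is a torsion line bundle. The first is the Prym--Green Conjecture on the coordinate ring. It holds in odd genus by Farkas and Kemeny (\cite{FK}), and its verification in even genus has been extended to genus $30$ by Payne and Willwacher (\cite{PW}).

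The second prediction is the Torsion Bundle Conjecture, which concerns the modules defined by the powers of $\eta$. It was checked by computer in \cite{CEFS} for genus at most $16$ and small level, and we know of no further cases in the literature. The analogous statement with a \emph{general} line bundle in place of a power of $\eta$ is \cite[Theorem 0.1]{CEFS}. Results for general twists are also known for canonical curves (\cite{FMP}) and for general curves of degree at least $2r$ in $\mathbb P^r$ (\cite{FL}). They say nothing about a prescribed torsion twist, and the conjecture indeed has exceptional cases.

In this article we prove the conjecture outside one family of cases. That family is singled out by a symmetry of the resolution. Stenger (\cite{Stenger}), building on Buchsbaum and Eisenbud (\cite{BE}), lifts a commutative product to the symmetric square of a resolution. She deduces that a Gorenstein algebra of odd codimension has a resolution with a symmetric or alternating middle map. A paracanonical curve of even genus $g$ has odd codimension $g-3$, and her argument applies to the self-dual modules in the conjecture. We show that unexpected syzygies can occur only when the sign is the alternating one.

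We work over $\C$ and begin by fixing the terminology.

\begin{definition}
A \emph{level $\ell$ curve} is a pair $(C,\eta)$, where $C$ is a smooth connected projective curve and $\eta\in\Pic^0(C)$ has order exactly $\ell$. Level $\ell$ curves of genus $g$ form an irreducible moduli space $\mathcal R_{g,\ell}$. We put $L=K_C\otimes\eta$ and $S=\Sym H^0(C,L)$. A line bundle $\xi$ defines the graded $S$-module
\[ \Gamma(\xi)=\bigoplus_{q\in\Z}H^0(C,\xi\otimes L^q). \]
\end{definition}

\begin{definition}
A minimal graded free resolution is \emph{natural} if, for each $j$, the summand $S(-j)$ occurs in at most one of its terms.
\end{definition}

\begin{conjecture}[{\cite[Conjecture B]{CEFS}}]\label{conj}
Let $(C,\eta)$ be a general level $\ell$ curve of even genus $g\geq4$, and let $1\leq k\leq\ell-2$. Then $\Gamma(\eta^k)$ has a natural resolution unless
\[ \eta^{2k+1}\cong\Osh_C,\qquad g\equiv2\bmod4\qquad\text{and}\qquad\binom{g-3}{g/2-1}\text{ is odd}. \]
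In these exceptional cases there is exactly one extra syzygy.
\end{conjecture}

\begin{notation}
Since $3\leq2k+1<2\ell$, the condition $\eta^{2k+1}\cong\Osh_C$ means $\ell=2k+1$. For $0\leq p\leq g-2$ we put
\[ b_p=(g-1)\left(\binom{g-3}{p}-\binom{g-3}{p-1}\right)=(g-1)\binom{g-2}{p}\left(1-\frac{2p}{g-2}\right). \]
We write $J(d)$ for the number of elements of order $d$ in $(\Z/d)^2$.
\end{notation}

Our main result also covers odd genus.

\begin{theorem}\label{thm_main}
Let $g\geq4$, $\ell\geq3$ and $1\leq k\leq\ell-2$. Let $(C,\eta)$ be a general level $\ell$ curve of genus $g$, and let $\mathbf F$ be the minimal free resolution of $\Gamma(\eta^k)$.
\begin{enumerate}
\item[(i)] If $\ell\neq2k+1$ or $g\not\equiv2\bmod4$, then $\mathbf F$ is natural. Its terms are
\begin{equation}\label{eq_betti}
F_p=S(-p-1)^{\max(b_p,0)}\oplus S(-p-2)^{\max(-b_{p+1},0)},\qquad0\leq p\leq g-3.
\end{equation}
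\item[(ii)] If $\ell=2k+1$ and $g=2m+2$, then $\mathbf F$ is self-dual. Its middle map $d_m\colon F_m\to F_{m-1}$ is symmetric for odd $m$ and alternating for even $m$.
\item[(iii)] If $\ell=2k+1$ and $g=2m+2$ with $m$ even, then \eqref{eq_betti} holds up to an additional summand $S(-m-1)^e$ in both $F_{m-1}$ and $F_m$, where
\[ e\equiv\binom{g-3}{m}\bmod2\qquad\text{and}\qquad e\leq\frac1{m^2}\sum_{d\mid m/2}J(d)\binom{m/d}{m/2d}^2. \]
\end{enumerate}
\end{theorem}

\begin{remark}
Let us state exactly how much of Conjecture \ref{conj} this settles. It proves the conjecture for all $k$ if $\ell$ is even, if $4$ divides $g$, or if $g=6$ (see Example \ref{ex_six}). For every other pair $(g,\ell)$ it proves the conjecture for all $k$ except $k=(\ell-1)/2$. For that value the conjecture asserts $e\leq1$, and we do \emph{not} prove this for $g\geq10$. The bound in (iii) shows only that $e/b_{m-1}=O(g^{-5/2})$.
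\end{remark}

\begin{remark}
That a skew-symmetry forces the extra syzygy in the exceptional cases was discovered in \cite[Section 4]{CEFS}. The new assertions are the vanishing in (i) and the vanishing and the bound in (iii).
\end{remark}

We first recall how the Betti numbers are expressed by vector bundles. Put $V=H^0(C,L)$, which has dimension $g-1$, and $B=L\otimes\eta^k$. If $L$ is globally generated, let $M=\ker(V\otimes\Osh_C\to L)$. This bundle has rank $g-2$.

\begin{proposition}\label{prop_koszul}
Assume that $L$ is globally generated and $1\leq k\leq\ell-2$. Then
\[ \Tor^S_p(\Gamma(\eta^k),\C)_{p+1}=H^0\bigl(\textstyle\bigwedge^pM\otimes B\bigr),\qquad
\Tor^S_{p-1}(\Gamma(\eta^k),\C)_{p+1}=H^1\bigl(\textstyle\bigwedge^pM\otimes B\bigr), \]
and all other graded pieces of $\Tor^S(\Gamma(\eta^k),\C)$ vanish. Moreover, $\chi(\bigwedge^pM\otimes B)=b_p$.
\end{proposition}

\begin{proof}
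Put $\xi=\eta^k$. As $\eta^k$ and $\eta^{k+1}$ are nontrivial, we have $H^0(\xi\otimes L^q)=0$ for $q\leq0$ and $H^1(\xi\otimes L^q)=0$ for $q\geq1$. The exact sequences
\[ 0\to\textstyle\bigwedge^{p+1}M\to\bigwedge^{p+1}V\otimes\Osh_C\to\bigwedge^pM\otimes L\to0 \]
identify $\Tor_p(\Gamma(\xi),\C)_{p+q}$ with the cokernel of
\[ \textstyle\bigwedge^{p+1}V\otimes H^0(\xi\otimes L^{q-1})\to H^0(\bigwedge^pM\otimes\xi\otimes L^q). \]
This cokernel is zero for $q\leq0$, equals $H^0(\bigwedge^pM\otimes B)$ for $q=1$, and equals $H^1(\bigwedge^{p+1}M\otimes\xi\otimes L^{q-1})$ for $q\geq2$. The last group is a quotient of $\bigwedge^{p+2}V\otimes H^1(\xi\otimes L^{q-2})$, so it vanishes for $q\geq3$. The Euler characteristic follows from Riemann--Roch.
\end{proof}

The proof of Theorem \ref{thm_main} has three steps. We first construct the self-duality and read off the parity of $e$. We then degenerate $(C,\eta)$ so that the cohomology of $\bigwedge^pM\otimes B$ is bounded by that of an explicit bundle on an elliptic curve. Finally, we filter this bundle. In the middle exterior power, every piece of the filtration is acyclic unless it is dual to itself, and a self-dual piece exists only in the alternating case.

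\section{A Commutative Product on the Minimal Free Resolution}

In this section $(C,\eta)$ is any level $\ell$ curve of genus $g=2m+2$ with $L$ globally generated, and $\ell=2k+1$. The module $\Gamma=\Gamma(\eta^k)$ is Cohen--Macaulay of codimension $c=g-3=2m-1$. It is not a ring, so the theorem of \cite{Stenger} does not apply as stated. We follow its proof, using a product with values in the canonical module. For modules of finite length, compare \cite{Kunte}.

The ring $R=\Gamma(\Osh_C)$ is a finite Cohen--Macaulay $S$-algebra with canonical module $\Ext^c_S(R,S(1-g))=\Gamma(K_C)$. Put $\Omega=\Gamma(K_C)(-1)$. Duality for the finite map $S\to R$ provides a class $\sigma\in\Ext^c_S(\Omega,S(-g))$ such that
\begin{equation}\label{eq_duality}
\Hom_R(\Gamma,\Omega)\to\Ext^c_S(\Gamma,S(-g)),\qquad f\mapsto f^\ast\sigma,
\end{equation}
is an isomorphism. An isomorphism $\eta^{2k}\cong K_C\otimes L^{-1}$ defines a commutative product $\tilde\mu\colon\Gamma\otimes_S\Gamma\to\Omega$. The induced map
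\begin{equation}\label{eq_adjoint}
\Gamma\to\Hom_R(\Gamma,\Omega)
\end{equation}
is an isomorphism, because both modules have depth two and the map is an isomorphism of the associated line bundles on $C$.

\begin{proposition}\label{prop_selfdual}
Let $\mathbf F$ be the minimal free resolution of $\Gamma$. There are isomorphisms $t_i\colon F_i\to F_{c-i}^\ast(-g)$ which commute with the differentials up to sign and satisfy
\[ (t_{m-1}d_m)^\ast=(-1)^{m-1}\,t_{m-1}d_m. \]
\end{proposition}

\begin{proof}
Let $\mathbf G$ be the minimal free resolution of $\Omega$. It has length $c$, and we represent $\sigma$ by a map $G_c\to S(-g)$. Lift $\tilde\mu$ to a chain map $\mathbf F\otimes\mathbf F\to\mathbf G$. Average this lift with its composite with the involution $x\otimes y\mapsto(-1)^{|x||y|}y\otimes x$. The result still lifts $\tilde\mu$, and it factors through the symmetric square of $\mathbf F$. Writing it as a product, we have
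\[ xy=(-1)^{|x||y|}yx,\qquad d(xy)=(dx)y+(-1)^{|x|}x(dy). \]
For $x\in F_i$ and $y\in F_{c-i}$ set $t_i(x)(y)=\sigma(xy)$.

If $x\in F_i$ and $y\in F_{c+1-i}$, then $xy\in G_{c+1}=0$. Hence
\begin{equation}\label{eq_sign}
\sigma((dx)y)=(-1)^{i-1}\sigma(x(dy)).
\end{equation}
Thus, up to signs, the $t_i$ form a chain map from $\mathbf F$ to the dual complex, which is a minimal resolution of $\Ext^c_S(\Gamma,S(-g))$. For $x\in F_0$, the chain map $y\mapsto xy$ lifts multiplication by the image of $x$ in $\Gamma$. The map induced by $t_0$ is therefore the composite of \eqref{eq_adjoint} and \eqref{eq_duality}. It is an isomorphism, so by minimality every $t_i$ is an isomorphism.

Finally, let $x,y\in F_m$. As $m(m-1)$ is even, $x(dy)=(dy)x$. So \eqref{eq_sign} gives $\sigma((dx)y)=(-1)^{m-1}\sigma((dy)x)$, which is the last assertion.
\end{proof}

\begin{corollary}\label{cor_parity}
If $m$ is even, then $h^0(\bigwedge^mM\otimes B)=h^1(\bigwedge^mM\otimes B)\equiv\binom{g-3}{m}\bmod2$.
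\end{corollary}

\begin{proof}
The two dimensions agree because $b_m=0$. Call their common value $e$. The map $d_m$ is alternating and so has even rank. Since $\Gamma$ is a torsion module, this rank is the alternating sum of the ranks of $F_{m-1},\ldots,F_0$. By Proposition \ref{prop_koszul} and $H^1(B)=0$ we obtain, modulo $2$,
\[ 0\equiv\sum_{i=0}^{m-1}\rank F_i\equiv e+\sum_{p=0}^{m-1}b_p=e+(g-1)\binom{g-3}{m-1}. \]
Now $g-1$ is odd and $\binom{g-3}{m-1}=\binom{g-3}{m}$.
\end{proof}

\section{A Reduction to Elliptic Curves}

From now on $g\geq4$, $\ell\geq3$ and $1\leq k\leq\ell-2$ are arbitrary. We put
\[ n=g-2,\qquad r=g-1,\qquad b=k+1\in\{2,\ldots,\ell-1\}. \]
Fix an elliptic curve $E$ with origin $o$. Using its group law, define
\[ P=\Bigl\{(x_1,\ldots,x_r,y_1,\ldots,y_r,z)\in E^{2r+1}\ \Big|\ \ell z=\sum_i(x_i-y_i)\Bigr\}. \]
Solving for $x_r$ shows that $P\cong E^{2r}$ is irreducible. Given a point of $P$, let $w_i$ be the sum of $y_i$ and $z$ in the group law, and put
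\[ \varepsilon=\Osh_E(z-o),\qquad B_E=\varepsilon^b\Bigl(\sum_iy_i\Bigr),\qquad A_i=\varepsilon(-x_i-w_i)\cong\Osh_E(-x_i-y_i). \]
Let $P^\circ\subseteq P$ be the open set where the sum $\bigoplus_iA_i\to\varepsilon$ of the inclusions is surjective. Over $P^\circ$ the kernels
\[ N=\ker\Bigl(\bigoplus_{i=1}^rA_i\to\varepsilon\Bigr) \]
form a family of vector bundles of rank $n$ and degree $-2r$ on $E$. In particular, $\chi(\bigwedge^pN\otimes B_E)=b_p$.

\begin{proposition}\label{prop_reduction}
Let $(C,\eta)$ be a general level $\ell$ curve of genus $g$. Then $L$ is globally generated, and for every point of $P^\circ$ and all $p$ we have
\[ h^i\bigl(C,\textstyle\bigwedge^pM\otimes B\bigr)\leq h^i\bigl(E,\bigwedge^pN\otimes B_E\bigr),\qquad i=0,1. \]
\end{proposition}

The Euler characteristics agree, so it is enough to treat $i=0$. By semicontinuity on $P^\circ$, we may assume that the $2r$ points $x_i,y_i$ are distinct and that $z\neq o$.

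We use a limit of torsion bundles of the kind studied in \cite{CCC}. Passing to elementary modifications on an elliptic component is also the method of Farkas and Larson (\cite{FL}) for general twists. Here the modifications will come from the fact that the limits of $L$ and $B$ have their positive degree on different rational components.

For each $i$, attach to $E$ a chain $Z_i=Z_{i,1}\cup\cdots\cup Z_{i,\ell-1}$ of smooth rational curves, with $Z_{i,1}$ meeting $E$ in $x_i$ and $Z_{i,\ell-1}$ meeting $E$ in $y_i$. The resulting nodal curve $X$ has arithmetic genus $g$. Let $\mathcal X$ be a smoothing of $X$ over $\C[[t]]$ with regular total space.

\begin{lemma}\label{lem_limits}
There are line bundles $\mathcal N,\mathcal L,\mathcal B$ on $\mathcal X$ with the following properties.
\begin{enumerate}
\item[(i)] On the geometric generic fibre, $\mathcal N$ is a line bundle $\eta$ of order $\ell$, and $\mathcal L$, $\mathcal B$ are $K\otimes\eta$, $K\otimes\eta^b$.
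\item[(ii)] $\mathcal L$ has degree $1$ on $Z_{i,1}$ and degree $0$ on the other components of $Z_i$, and $\mathcal L|_E=\varepsilon(\sum y_i)$.
\item[(iii)] $\mathcal B$ has degree $1$ on $Z_{i,b}$ and degree $0$ on the other components of $Z_i$, and $\mathcal B|_E=B_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=-\sum_i\sum_{j=1}^{\ell-1}(\ell-j)Z_{i,j}$. The bundle $\Osh_{\mathcal X}(D)$ has degree $\ell$ on $Z_{i,1}$ and degree $0$ on $Z_{i,j}$ for $j\geq2$. By the equation of $P$, its restriction to $E$ is
\[ \Osh_E\Bigl(-\sum_i\bigl((\ell-1)x_i+y_i\bigr)\Bigr)\cong\Bigl(\varepsilon\bigl(-\sum_ix_i\bigr)\Bigr)^{\ell}. \]
The gluing data of line bundles on $X$ form a torus, which is a divisible group. Hence $\Osh_{\mathcal X}(D)|_X$ has an $\ell$-th root whose restriction to $E$ is $\varepsilon(-\sum x_i)$. The map $\Pic(\mathcal X)\to\Pic(X)$ is surjective, and its kernel is a $\mathbb Q$-vector space. So this root extends to a line bundle $\mathcal N$ with $\mathcal N^\ell\cong\Osh_{\mathcal X}(D)$.

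Suppose that $\mathcal N^s$ is trivial on the geometric generic fibre, and hence on the generic fibre. Then $\mathcal N^s\cong\Osh_{\mathcal X}(D')$ for a divisor $D'$ supported on $X$, which we may choose not to involve $E$. The divisor $sD-\ell D'$ has degree $0$ on every component of $X$, so it is a multiple of $X$. It does not involve $E$, so it is zero. The coefficient of $Z_{1,\ell-1}$ now shows that $\ell$ divides $s$. Thus $\eta$ has order $\ell$.

The relative dualizing sheaf $\omega$ has degree $0$ on each $Z_{i,j}$, and $\omega|_E=\Osh_E(\sum(x_i+y_i))$. Therefore $\mathcal L=\omega\otimes\mathcal N$ satisfies (ii).

Finally, put $D_b=\sum_i\sum_{j=1}^{b-1}(b-j)Z_{i,j}$. This divisor has degree $-b$ on $Z_{i,1}$, degree $1$ on $Z_{i,b}$ and degree $0$ on the other components of $Z_i$. It restricts to $(b-1)\sum x_i$ on $E$. Hence $\mathcal B=\omega\otimes\mathcal N^b(D_b)$ satisfies (iii).
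\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_reduction}]
We use the following fact twice. Suppose a line bundle on a chain of rational curves has degree $1$ on one component and degree $0$ on the others. Then evaluation at the two ends of the chain is an isomorphism from its space of sections to the sum of the two fibres.

It follows that
\[ H^0(X,\mathcal L)=H^0\bigl(E,\varepsilon(\textstyle\sum y_i)\bigr)=:V_0. \]
This space has dimension $r=g-1$, so $H^1(X,\mathcal L)=0$. Since $r\geq3$, the bundle $\mathcal L|_E$ is very ample, and therefore $\mathcal L|_X$ is globally generated. Consequently $H^0(\mathcal X,\mathcal L)$ is free, commutes with base change and generates $\mathcal L$. The kernel $\mathcal M$ of the evaluation map is a vector bundle on $\mathcal X$, and it restricts to $M$ on the generic fibre. By semicontinuity and the irreducibility of $\mathcal R_{g,\ell}$, it remains to show that
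\begin{equation}\label{eq_restrict}
H^0\bigl(X,\textstyle\bigwedge^p\mathcal M\otimes\mathcal B\bigr)\cong H^0\bigl(E,\bigwedge^pN\otimes B_E\bigr).
\end{equation}

Let $V_i\subset V_0$ be the space of sections vanishing at $x_i$ and $y_i$. On $Z_{i,1}$ we have
\[ \mathcal M\cong(V_i\otimes\Osh)\oplus\Osh(-1), \]
and $\mathcal B$ is trivial because $b\neq1$. So the sections of $\bigwedge^p\mathcal M\otimes\mathcal B$ on $Z_{i,1}$ are the constant sections with values in $\bigwedge^pV_i$. On the rest of the chain, $Z_{i,2}\cup\cdots\cup Z_{i,\ell-1}$, the bundle $\mathcal M$ is trivial and $\mathcal B$ has degree $1$ on one component. There is thus exactly one section on this part with any prescribed values at its two ends.

Hence a section of $\bigwedge^p\mathcal M\otimes\mathcal B$ on $E$ extends to $X$ if and only if its value at $x_i$ lies in $\bigwedge^pV_i\otimes B_E|_{x_i}$ for every $i$. The extension is then unique. No condition is imposed at the points $y_i$.

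Let $N'\subset\mathcal M|_E$ be the sheaf of local sections whose value at $x_i$ lies in $V_i$ for every $i$. Near $x_i$, choose a frame $v_1,\ldots,v_n$ of $\mathcal M|_E$ such that $v_1,\ldots,v_{n-1}$ span $V_i$ at $x_i$. If $u$ is a local parameter, then $v_1,\ldots,v_{n-1},uv_n$ is a frame of $N'$. So $\bigwedge^pN'$ consists precisely of the local sections of $\bigwedge^p\mathcal M|_E$ with value in $\bigwedge^pV_i$ at $x_i$. This proves \eqref{eq_restrict} with $N'$ in place of $N$.

To identify $N'$, let $s_i$ span $H^0(\varepsilon(y_i))\subset V_0$. As a section of $\varepsilon(y_i)$, it has its zero at $w_i\neq y_i$. As an element of $V_0$, it therefore vanishes at $y_j$ exactly for $j\neq i$. In particular, the $s_i$ form a basis of $V_0$. A local section of $\mathcal M|_E$ is a tuple of functions $(f_i)$ with $\sum f_is_i=0$, and this equation forces $f_i(y_i)=0$. Its value $\sum_jf_j(x_i)s_j$ at $x_i$ lies in $V_i$ if and only if it vanishes at $y_i$, that is, if and only if $f_i(x_i)=0$. Multiplication by $s_i$ identifies $\Osh_E(-x_i-y_i)$ with $A_i$. Hence $N'\cong N$.
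\end{proof}

\section{Proof of Theorem \ref{thm_main}}

We now choose a point of $P^\circ$ at which $N$ is an extension of two stable bundles. Put $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$, and let
\[ I_1=\{1,\ldots,n_1+1\},\qquad I_2=\{n_1+2,\ldots,r\}. \]
Let $P'\subset P$ be defined by $x_i=o$ for all $i\in I_1$. On $P'$, the points $z$, $y_1,\ldots,y_r$ and the $x_i$ with $i\in I_2\setminus\{r\}$ are free coordinates. The point $x_r$ is determined by
\begin{equation}\label{eq_relation}
\sum_{i\in I_2}x_i=\ell z+\sum_{i=1}^ry_i.
\end{equation}

\begin{lemma}\label{lem_extension}
A general point of $P'$ lies in $P^\circ$. At such a point there is an exact sequence
\[ 0\to N_1\to N\to N_2\to0, \]
where $N_j$ is stable of rank $n_j$ and degree $-2n_j-1$.
\end{lemma}

\begin{proof}
At a general point of $P'$ the $w_i$ are distinct, the $A_i$ are pairwise non-isomorphic, and $x_i,w_i\neq o$ for $i\in I_2$. The $A_i$ with $i\in I_1$ then generate $\varepsilon(-o)$, and each $A_i$ with $i\in I_2$ maps onto the fibre $\varepsilon|_o$. So the point lies in $P^\circ$, and the snake lemma gives the sequence with
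\[ N_1=\ker\Bigl(\bigoplus_{i\in I_1}A_i\to\varepsilon(-o)\Bigr),\qquad N_2=\ker\Bigl(\bigoplus_{i\in I_2}A_i\to\varepsilon|_o\Bigr). \]
The ranks and degrees are as stated.

Let $N''\subset N_j$ have rank $s$ with $0<s<n_j$. It is a subsheaf of a sum of pairwise non-isomorphic line bundles of degree $-2$. Hence $\deg N''\leq-2s$, and equality holds only if $N''$ is a sum of some of the $A_i$. No $A_i$ is contained in $N_j$. The slope of $N''$ is therefore at most $-2-1/s<-2-1/n_j$.
\end{proof}

The next lemma is a consequence of Atiyah's classification.

\begin{lemma}\label{lem_atiyah}
Let $U$ be a stable bundle on $E$ whose rank $s$ is coprime to its degree. Let $\nu\colon E\to E$ be multiplication by a positive multiple of $s$.
\begin{enumerate}
\item[(i)] $\nu^\ast U\cong W\otimes\Lambda$ for a vector space $W$ and a line bundle $\Lambda$.
\item[(ii)] Suppose $\nu$ is multiplication by $s$, and let $u\in E[s]$ have order $d$. Translation by $u$ acts on $W\otimes\Lambda$ as the tensor product of an isomorphism of line bundles and an element $g_u\in\mathrm{GL}(W)$. We may normalize $g_u$ so that $g_u^d=1$, and then every $d$-th root of unity is an eigenvalue of $g_u$ of multiplicity $s/d$.
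\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Lemma 22]{Atiyah}, the bundle $\mathcal End(U)$ is the direct sum of the $s^2$ line bundles of order dividing $s$. So $\mathcal End(\nu^\ast U)$ is trivial, and its global sections form a matrix algebra. The matrix units split $\nu^\ast U$ into $s$ isomorphic line bundles. This proves (i).

In (ii), translation by $u$ preserves $W\otimes\Lambda$ and hence the isomorphism class of $\Lambda$. This gives $g_u$, unique up to a scalar. Its $d$-th power is a scalar, which we normalize to $1$. The $s^2$ line bundles above correspond to the $s^2$ characters of $E[s]$, so $\End(W)$ is the regular representation of $E[s]$. For $0<i<d$ it follows that $|\tr g_u^i|^2$, which is the trace of $iu$ on $\End(W)$, is zero. All $d$-th roots of unity thus occur with equal multiplicity.
\end{proof}

By Lemma \ref{lem_extension}, the bundle $\bigwedge^pN\otimes B_E$ has a filtration with quotients
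\[ G_{s,t}=\textstyle\bigwedge^sN_1\otimes\bigwedge^tN_2\otimes B_E,\qquad s+t=p,\quad0\leq s\leq n_1,\quad0\leq t\leq n_2. \]
Their slopes are
\begin{equation}\label{eq_slope}
\mu(G_{s,t})=n+1-2p-\frac s{n_1}-\frac t{n_2}.
\end{equation}

\begin{proposition}\label{prop_pieces}
At a general point of $P'$ the following holds.
\begin{enumerate}
\item[(i)] $H^1(G_{s,t})=0$ if $2p<n$, and $H^0(G_{s,t})=0$ if $2p>n$.
\item[(ii)] If $n=2m$ and $p=m$, then $G_{s,t}$ has no cohomology unless $s=t$ and $\ell=2k+1$.
\item[(iii)] If $n=2m$ and $m=2a$, then $h^0(G_{a,a})\leq m^{-2}\sum_{d\mid a}J(d)\binom{m/d}{a/d}^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu$ be multiplication by the least common multiple of $n_1$ and $n_2$, and write $\nu^\ast N_j=W_j\otimes\Lambda_j$ as in Lemma \ref{lem_atiyah}. Then
\[ \nu^\ast G_{s,t}=\textstyle\bigwedge^sW_1\otimes\bigwedge^tW_2\otimes\Lambda,\qquad\Lambda=\Lambda_1^s\otimes\Lambda_2^t\otimes\nu^\ast B_E. \]
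The cohomology of $G_{s,t}$ is the part of the cohomology of $\nu^\ast G_{s,t}$ invariant under $\ker\nu$. The degree of $\Lambda$ has the sign of \eqref{eq_slope}.

(i) If $2p<n$, then $s/n_1+t/n_2\leq p/n_1\leq1$, so the slope is positive. If $2p>n$, then $n+1-2p\leq0$ and $p>0$, so the slope is negative.

(ii) Here $n_1=n_2=m$ and the slope is zero. If $G_{s,t}$ has cohomology, then $\Lambda$ is trivial. We have $\Lambda^m=\nu^\ast\Delta$ for the line bundle
\[ \Delta=(\det N_1)^s\otimes(\det N_2)^t\otimes B_E^m \]
of degree zero, and $\nu^\ast\Delta\cong\Delta^m$. It therefore suffices to show that $\Delta^m$ is nontrivial.

To a line bundle on $E$ we attach the sum, in the group law, of any of its divisors. Let $\delta_1,\delta_2,\beta,\delta$ be the points attached to $\det N_1$, $\det N_2$, $B_E$, $\Delta$. By Lemma \ref{lem_extension} and \eqref{eq_relation},
\[ \delta_1=-z-\sum_{i\in I_1}y_i,\qquad\delta_2=-\ell z-\sum_{i=1}^ry_i-\sum_{i\in I_2}y_i,\qquad\beta=(k+1)z+\sum_{i=1}^ry_i. \]
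Since $s+t=m$, we obtain
\begin{align*}
2\delta&=m(\delta_1+\delta_2+2\beta)+(s-t)(\delta_1-\delta_2)\\
&=m(2k+1-\ell)z+(s-t)\Bigl((\ell-1)z+2\sum_{i\in I_2}y_i\Bigr).
\end{align*}
The points $z,y_1,\ldots,y_r$ are independent coordinates on $P'$. Hence this homomorphism $P'\to E$ is surjective unless $s=t$ and $\ell=2k+1$. If it is surjective, then $m\delta\neq o$ at a general point, as required.

(iii) We may assume that $\Lambda$ is trivial. Then $H^0(G_{a,a})$ is the space of invariants of $E[m]$ in $\bigwedge^aW_1\otimes\bigwedge^aW_2$. An element $u$ of order $d$ acts as a scalar multiple of $\bigwedge^ag_{u,1}\otimes\bigwedge^ag_{u,2}$, with $g_{u,j}$ as in Lemma \ref{lem_atiyah}(ii). The scalar is a root of unity, since both operators have finite order. The trace of $\bigwedge^ag_{u,j}$ is the coefficient of $T^a$ in $(1-(-T)^d)^{m/d}$. Its absolute value is $\binom{m/d}{a/d}$ if $d$ divides $a$, and zero otherwise. The dimension of the space of invariants is the average of the traces over the $m^2$ elements of $E[m]$, and the bound follows.
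\end{proof}

It remains to put these results together.

\begin{proof}[Proof of Theorem \ref{thm_main}]
We apply Proposition \ref{prop_reduction} at a general point of $P'$. In particular, $L$ is globally generated. By Proposition \ref{prop_pieces}(i),
\[ H^1\bigl(\textstyle\bigwedge^pM\otimes B\bigr)=0\quad\text{for }2p<g-2,\qquad H^0\bigl(\bigwedge^pM\otimes B\bigr)=0\quad\text{for }2p>g-2. \]
By Proposition \ref{prop_koszul}, this gives all Betti numbers in odd genus. In genus $g=2m+2$ it gives all of them except the multiplicity
\[ e=h^0\bigl(\textstyle\bigwedge^mM\otimes B\bigr)=h^1\bigl(\bigwedge^mM\otimes B\bigr) \]
of $S(-m-1)$ in $F_m$ and $F_{m-1}$. We have $e\leq\sum_{s+t=m}h^0(G_{s,t})$. A piece with $s=t$ exists only for even $m$, that is, for $g\equiv2\bmod4$. So Proposition \ref{prop_pieces}(ii) gives $e=0$ under the assumptions of (i).

Part (ii) is Proposition \ref{prop_selfdual}. In the situation of (iii), only $G_{m/2,m/2}$ can contribute to $e$. The bound is then Proposition \ref{prop_pieces}(iii), and the congruence is Corollary \ref{cor_parity}.
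\end{proof}

\begin{remark}
The excluded value $k=0$ is the Prym--Green Conjecture. Our argument does not reach it. For $k=0$ the limits of $L$ and $B$ coincide, and the conditions along the chains then couple the points $x_i$ and $y_i$.
\end{remark}

\section{Examples}

We conclude with one example for each sign of the middle map and an application to moduli.

\begin{example}\label{ex_six}
Let $g=6$, so that $m=2$ and the codimension is $3$. For $\ell\neq2k+1$ the resolution of $\Gamma(\eta^k)$ is
\[ S(-1)^5\leftarrow S(-2)^{10}\leftarrow S(-4)^{10}\leftarrow S(-5)^5\leftarrow0. \]
For $\ell=2k+1$, Theorem \ref{thm_main}(iii) says that $e$ is odd and at most $1$. The resolution is therefore
\[ S(-1)^5\leftarrow S(-2)^{10}\oplus S(-3)\xleftarrow{\ d_2\ }S(-4)^{10}\oplus S(-3)\leftarrow S(-5)^5\leftarrow0, \]
where $d_2$ is an alternating $11\times11$ matrix of rank $6$. Without the summands $S(-3)$, the middle map would be alternating of the odd rank $5$. This proves Conjecture \ref{conj} in genus $6$ for all levels. The same extra summand occurs for the projected canonical curve of genus $6$ in \cite[Section 5]{Stenger}.

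In the next alternating cases, $g=10$ and $g=14$, the theorem gives $e\in\{1,3\}$ and $e\in\{0,2,\ldots,12\}$. The conjectured values are $1$ and $0$.
\end{example}

\begin{example}
Let $g=8$. For all $\ell\geq3$ and $1\leq k\leq\ell-2$ the resolution is
\[ S(-1)^7\leftarrow S(-2)^{28}\leftarrow S(-3)^{35}\xleftarrow{\ d_3\ }S(-5)^{35}\leftarrow S(-6)^{28}\leftarrow S(-7)^7\leftarrow0. \]
If $\ell=2k+1$, then $d_3$ is a symmetric matrix of quadrics. More generally, for $\ell=2k+1$ and $g=2m+2$ with $m$ odd, the resolution is pure and its middle map is a symmetric matrix of quadrics of size $b_{m-1}=\binom{2m+1}{m}$.
\end{example}

\begin{example}
One purpose of Conjecture \ref{conj} is the construction of divisors. For even $g$, let $\mathcal D_{g,\ell}\subseteq\mathcal R_{g,\ell}$ be the locus where $\Gamma(\eta^{\ell-2})$ fails to have a natural resolution. In \cite{CEFS} it is described as the degeneracy locus of a map between vector bundles of equal rank, and its virtual class on a partial compactification of $\mathcal R_{g,\ell}$ is computed in \cite[Theorem 0.7]{CEFS}. This class is effective as soon as $\mathcal D_{g,\ell}\neq\mathcal R_{g,\ell}$. For $k=\ell-2$, the equation $\ell=2k+1$ holds only if $\ell=3$. So Theorem \ref{thm_main}(i) gives the following.
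\end{example}

\begin{corollary}
Let $g\geq4$ be even. If $\ell\geq4$, or if $\ell=3$ and $4$ divides $g$, then $\mathcal D_{g,\ell}$ is a divisor on $\mathcal R_{g,\ell}$ and its virtual class is effective.
\end{corollary}

\end{document}
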